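\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bH}{\mathbb H}
\newcommand{\mg}{\mathfrak g}
\newcommand{\mh}{\mathfrak h}
\newcommand{\mk}{\mathfrak k}
\newcommand{\ml}{\mathfrak l}
\newcommand{\mm}{\mathfrak m}
\newcommand{\mn}{\mathfrak n}
\newcommand{\mmp}{\mathfrak p}
\newcommand{\ms}{\mathfrak s}
\newcommand{\mt}{\mathfrak t}
\newcommand{\mz}{\mathfrak z}
\newcommand{\me}{\mathfrak e}
\newcommand{\mf}{\mathfrak f}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\spin}{\mathfrak{spin}}
\newcommand{\uu}{\mathfrak u}
\newcommand{\lb}{\langle}
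\newcommand{\rb}{\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Enlarging the fibers]{Enlarging the fibers of homogeneous bundles with nonnegative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a compact simple Lie group $G$, we classify all chains $H\subset K\subset G$ for which the fibers of the normal homogeneous bundle $G/H\to G/K$ can be enlarged without creating negative curvature. The classification rests on a necessary and sufficient criterion, valid for every compact $G$, which corrects that of Schwachh\"ofer and Tapp. For an infinite family of examples we also find the exact limit of the enlargement. It can be smaller than $4/3$, and it tends to $1$.
\end{abstract}
\maketitle

Let $H\subset K\subset G$ be compact connected Lie groups, and fix a bi-invariant metric $g_0$ on $G$. Split the Lie algebras orthogonally as $\mk=\mh\oplus\mm$ and $\mg=\mk\oplus\ms$, put $\mmp=\mm\oplus\ms$, and indicate projections by superscripts. For $t<1$, the formula
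$$g_t(X,Y)=\frac1{1-t}\,g_0(X^\mm,Y^\mm)+g_0(X^\ms,Y^\ms)$$
defines a $G$-invariant metric on $G/H$. If $t\le0$, its sectional curvature is nonnegative by Cheeger's construction~\cite{Ch}. We ask for which triples this remains true for some $t>0$.

Enlarged fibers appear in the work of Wallach~\cite{Wa} and of Grove and Ziller~\cite{GZ}, and Schwachh\"ofer answered the question for trivial $H$ in~\cite{S}. In general, Schwachh\"ofer and Tapp~\cite{ST} proved that $g_t$ is nonnegatively curved for small $t>0$ if there is a constant $C$ with
\begin{equation}\label{old}
|[X^\mm,Y^\mm]^\mm|\le C\,|[X,Y]|\qquad\text{for all }X,Y\in\mmp,
\end{equation}
and that one can go up to $t=1/4$ if $[\mm,\mm]\subset\mh$. Kerr and Kollross decided~\eqref{old} for simple $G$ of dimension at most $15$ in~\cite{KK1}. In~\cite{KK2} they decided it when $H$ has full rank in $G$, and in most cases when $H$ and $K$ are regular subgroups.

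In~\cite{ST}, condition~\eqref{old} is also asserted to be necessary. In Section 1 we show that it is not, and we supply the missing term.

\begin{theorem}\label{crit}
The following are equivalent.
\begin{enumerate}
\item $g_t$ has nonnegative curvature for some $t\in(0,1)$.
\item $g_t$ has nonnegative curvature for all small $t>0$.
\item There exists $C>0$ such that for all $X,Y\in\mmp$,
\begin{equation}\label{new}
|[X^\mm,Y^\mm]^\mm|\le C\left(|[X,Y]|+|[X^\mm,Y^\mm]^\mh|\right).
\end{equation}
\end{enumerate}
\end{theorem}

We call $(\mk,\mh)$ \emph{symmetric} if $\mh$ is the fixed algebra of an automorphism whose square is the identity. The automorphism may be trivial and need not preserve $g_0$. We call $(\mk,\mh)$ \emph{almost symmetric} if it is a direct sum of symmetric pairs and copies of $(\mg_2,\su(3))$ and $(\so(7),\mg_2)$. Our main result answers the question for all simple $G$, with no assumption on the subgroups.

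\begin{theorem}\label{main}
Let $G$ be simple and $K\neq G$. Then $g_t$ has nonnegative curvature for some $t>0$ if and only if $(\mk,\mh)$ is almost symmetric, or $H\subset K\subset G$ is locally isomorphic to one of the following:
\begin{enumerate}
\item $H\subset SO(n)\subset SO(n+1)$, where $H$ is transitive on $S^{n-1}$;
\item $Sp(1)^3\subset SO(8)\subset SO(9)$, where $Sp(1)^3$ acts on $\bH^2$ by $(a,b)\mapsto(q_1a\bar q_3,q_2b\bar q_3)$;
\item $H\subset Sp(1)\times Sp(n)\subset Sp(n+1)$, where $H$ is $Sp(n)$ or a symmetric subgroup of $Sp(n)$;
\item $Sp(p)\times Sp(q)\subset Sp(1)\times Sp(p)\times Sp(q)\subset Sp(p+q+1)$;
\item $SU(2)\subset SU(3)\subset G_2$;
\item $SU(2)\subset SO(4)\subset G_2$, with the same $SU(2)$ as in \textup{(5)}.
\end{enumerate}
\end{theorem}

The triple (6) and some members of (1) come from~\cite{ST}, and (3) includes the Hopf fibrations. The chains $SU(n)\subset SO(2n)\subset SO(2n+1)$, and chains in $Sp(n)$ with fiber $Sp(1)$, were singled out in~\cite{KK2}. The triple (5) violates~\eqref{old} by a computation in~\cite{KK1}. Thus the low-dimensional classification there should be read as one for~\eqref{old} rather than for curvature.

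In Section 2 we construct pairs of vectors which violate~\eqref{new}. The idea of finding them in subalgebras of small rank is taken from~\cite{KK2}. To find enough of them for arbitrary $H$, we use the classification of shared nilpotent orbits by Brylinski, Kostant and Panyushev. Sections 3 and 4 then show that no other triples occur.

In Section 5 we verify the examples. All of the results quoted above which give a range for $t$ reach the scaling factor $4/3$, so one might expect every triple in Theorem~\ref{main} to do so. In fact there is no uniform range at all.

\begin{theorem}\label{range}
For the triples \textup{(4)}, put $n=p+q$ and $\lambda=1/(1-t)$. Then $g_t$ has nonnegative curvature if $(\lambda-1)^3\le1/\max\{n,8\}$. If $n\ge8$ and $|p-q|\le1$, then $g_t$ has nonnegative curvature if and only if $\lambda\le1+n^{-1/3}$.
\end{theorem}

We do not determine the exact range for the other triples, nor do we classify the triples with $G$ not simple.

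\section{The curvature criterion}

For $X,Y\in\mmp$ write
$$M=[X^\mm,Y^\mm],\qquad S=[X^\ms,Y^\ms],\qquad B=[X,Y],$$
so that $B^\mk=M+S^\mk$. Put $\tau=1-t$, and let $k(t)$ be the unnormalized $g_t$-curvature of $\tau X^\mm+X^\ms$ and $\tau Y^\mm+Y^\ms$. By~\cite[Section 3]{ST},
\begin{equation}\label{curv}
\begin{aligned}
k(t)&=T_1+T_2+\tfrac14|B^\ms|^2,\\
T_1&=\tau^3|M^\mh|^2+(2-3t)\lb M^\mh,S^\mh\rb+|S^\mh|^2,\\
T_2&=\frac{\tau^3}4|M^\mm|^2+\frac{1-3t}2\lb M^\mm,S^\mm\rb+\frac{1-4t}{4\tau}|S^\mm|^2.
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{crit}]
Substituting $S^\mk=B^\mk-M$ gives
\begin{align*}
T_1&=|B^\mh-\tfrac32tM^\mh|^2+t^2(\tfrac34-t)|M^\mh|^2,\\
T_2&=\frac{1-4t}{4\tau}|B^\mm|^2+\frac{3t^2}{2\tau}\lb B^\mm,M^\mm\rb-\frac{t^3(4-t)}{4\tau}|M^\mm|^2.
\end{align*}
Hence there are $c_1,c_2>0$ such that, for $0<t\le1/8$,
$$k(t)\ge c_1\left(|B|^2+t^2|M^\mh|^2\right)-c_2t^3|M^\mm|^2.$$
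So (3) implies (2), which implies (1). If (3) fails, there is a sequence of pairs with
\begin{equation}\label{seq}
|M^\mm|=1,\qquad M^\mh\to0,\qquad B\to0.
\end{equation}
Along it, $k(t)\to-t^3(4-t)/(4\tau)<0$ for each $t\in(0,1)$, so (1) fails.
\end{proof}

\begin{prop}\label{almost}
If $(\mk,\mh)$ is almost symmetric, then~\eqref{new} holds for every $G\supset K$.
\end{prop}

\begin{proof}
We show that $|[x,y]^\mm|\le C|[x,y]^\mh|$ for $x,y\in\mm$. The simple ideals and the center of $\mk$ are mutually orthogonal, so we may treat the summands separately. For a symmetric pair with $\mk$ simple or abelian, the left side vanishes. For $(\ml\oplus\ml,\Delta\ml)$ we have $\mm=\{(a\xi,-b\xi)\}$ with $a,b>0$, and the bracket $(a^2[\xi,\eta],b^2[\xi,\eta])$ is bounded by a multiple of its $\mh$-component. In the two remaining cases $H$ is transitive on the unit sphere of $\mm$. Then $[x,y]^\mh\ne0$ for orthonormal $x,y$, and compactness gives $C$.
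\end{proof}

To see that~\eqref{old} is not necessary, consider $G_2\subset SO(7)\subset SO(14)$. For any $x,y\in\mm$, the matrices
$X=\left(\begin{smallmatrix}x&x\\x&x\end{smallmatrix}\right)$ and
$Y=\left(\begin{smallmatrix}y&-y\\-y&y\end{smallmatrix}\right)$
lie in $\mmp$, commute, and have $\mm$-components $x,y$. Since $[\mm,\mm]\not\subset\mh$, condition~\eqref{old} fails, whereas~\eqref{new} holds.

\section{Flexible pairs}

From now on $G$ is simple and $K\ne G$. We identify locally isomorphic groups; in particular $SO(5)$ counts as $Sp(2)$.

\begin{definition}
A pair $x,y\in\mk$ is \emph{flexible} if the infimum of $|[X,Y]|$ over $X\in x+\ms$ and $Y\in y+\ms$ is zero. An \emph{obstruction} is a flexible pair $x,y\in\mm$ with $0\ne[x,y]\in\mm$.
\end{definition}

An obstruction violates~\eqref{new}. It remains an obstruction if $H$ is made smaller or $G$ larger.

Let $\mt\subset\mt_G$ be Cartan subalgebras of $\mk$ and $\mg$. We view roots as vectors, and write $\mk_\alpha$ and $\mg_\beta$ for the real root planes. Call a root $\alpha$ of $K$ \emph{regular} if it is not a weight of $\ms$. In that case $\alpha$ is a root of $G$ and $\mk_\alpha=\mg_\alpha$, for every choice of $\mt_G$.

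\begin{lemma}\label{stab}
Let $y\in\mk$, with centralizer $\mz(y)$ in $\mk$.
\begin{enumerate}
\item[(a)] If $v\in\ms$ commutes with $y$, and $x\in\mz(y)+[\ms,v]^\mk$, then $x,y$ is flexible. Here $[\ms,v]^\mk$ is the orthogonal complement of the stabilizer of $v$ in $\mk$.
\item[(b)] There is a $v\in\ms$ commuting with $\mt$ such that $[\ms,v]^\mk$ contains $\mk_\alpha$ for all nonregular $\alpha$.
\item[(c)] Let $0\neq v\in\mg_\beta\subset\ms$, and let $\delta$ be a regular root with $\lb\beta,\delta\rb>0$. Suppose that $\delta-2\beta$ is not a root of $G$ (this is automatic if $\beta$ is long), or that its plane lies in $\ms$. Then $\mk_\delta\subset[\ms,v]^\mk$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $x=x'+[w,v]^\mk$ with $x'\in\mz(y)$ and $w\in\ms$. Put
$$X=x'+[w,v]+v/\epsilon,\qquad Y=y+\epsilon[w,y].$$
The Jacobi identity gives $[X,Y]=O(\epsilon)$. The last claim follows from $\lb[w,v],\xi\rb=\lb w,[v,\xi]\rb$.

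(b) If $\alpha$ is a weight of $\ms$, then $\mk_\alpha$ acts nontrivially on the zero weight space. So the stabilizer of a generic zero weight vector is the sum of $\mt$ and some regular root planes.

(c) We have $\mg_{\beta-\delta}\subset[\mk_\delta,\mg_\beta]\subset\ms$ and $[\mg_{\beta-\delta},v]^\mk=\mk_\delta$.
\end{proof}

\begin{lemma}\label{sp2}
Let $x_1\perp y_1$ and $x_2\perp y_2$ be imaginary quaternions with $|x_1||y_1|=|x_2||y_2|\ne0$. Then $\spp(2)$ contains commuting matrices with diagonals $(x_1,x_2)$ and $(y_1,y_2)$.
\end{lemma}

\begin{proof}
After a diagonal conjugation, $x_2=s^2x_1$ and $y_1=s^2y_2$ with $s>0$. Take
$x_1\left(\begin{smallmatrix}1&s\\s&s^2\end{smallmatrix}\right)$ and
$y_2\left(\begin{smallmatrix}s^2&-s\\-s&1\end{smallmatrix}\right)$.
\end{proof}

We need the following classification, due to Panyushev~\cite[Table 1]{Pa}, who completed the list of Brylinski and Kostant~\cite{BK}. A \emph{long root vector} of a simple algebra $\ml$ means any element of the minimal nilpotent orbit of $\ml_\C$.

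\begin{theorem}[\cite{BK},\cite{Pa}]\label{BK}
Let $\ml$ be compact and simple, and let $\ml'\ne\ml$ be the Lie algebra of a closed subgroup. If $(\ml'^\perp)_\C$ contains no long root vector, then $(\ml,\ml')$ is isomorphic to one of
\begin{gather*}
(\so(n+1),\so(n))_{n\ge5},\quad(\su(2n),\spp(n))_{n\ge3},\quad
\bigl(\spp({\textstyle\sum} n_i),{\textstyle\bigoplus}\,\spp(n_i)\bigr),\\
(\me_6,\mf_4),\quad(\mf_4,\so(9)),\quad(\mf_4,\so(8)),\quad(\mg_2,\su(3)),\\
(\so(7),\mg_2),\quad(\so(8),\mg_2),\quad(\so(9),\spin(7)).
\end{gather*}
\end{theorem}

We call these pairs \emph{special}. If an invariant subspace contains a long root vector, then by Borel's fixed point theorem it contains one which is a highest weight vector for the subgroup in question. Such a vector $E$ is a root vector for any Cartan subalgebra containing $i[E,\bar E]$ and that of the subgroup.

Call a root $\alpha$ of $K$ \emph{flexible} if every pair $x\in\mk_\alpha$, $y\in\mt$ is flexible. This depends only on the length of $\alpha$ and on its simple ideal.

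\begin{prop}\label{flex}
If $(\mg,\mk)$ is neither special nor $(\mg_2,\so(4))$, then every root of $K$ is flexible. If $(\mg,\mk)$ is special, then the short roots of each ideal of $\mk$ with two root lengths are flexible.
\end{prop}

\begin{proof}
Nonregular roots are flexible by Lemma~\ref{stab}, so let $\alpha$ be regular. We first show that $\alpha$ is flexible if it lies in a closed irreducible rank two system of roots of $G$ whose other root planes lie in $\ms$. The component of $y$ orthogonal to this system commutes with the corresponding subalgebra. So it suffices to work in that subalgebra, with one nonzero $x\in\mk_\alpha$ and any $y$ in its Cartan subalgebra with $\alpha(y)\ne0$. The following pairs commute.
\begin{itemize}
\item Type $A_2$: take, modulo scalars,
$$X=i\begin{pmatrix}0&1&1\\1&0&1\\1&1&0\end{pmatrix},\qquad
Y=i\begin{pmatrix}a&0&b\\0&b&a\\b&a&0\end{pmatrix}.$$
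\item Type $B_2$, $\alpha$ short: in $\so(5)\supset\so(3)\oplus\so(2)$, take $X=(e_1+e_4)\wedge e_3$ and $Y=(e_1-e_4)\wedge(ae_2-be_5)$.
\item Type $B_2$, $\alpha$ long: for $y=\diag(ai,bi)$, use Lemma~\ref{sp2} with $y_1=ai$, $y_2=bi+j$, $x_1=j$ and $x_2\in\R k$.
\item Type $G_2$, $\alpha$ short: in $\mg_2=\su(3)\oplus\C^3$, take $X=(1,1,1)\in\C^3$ and $Y=iP$, with $P$ real, symmetric, traceless and of zero row sums. The diagonal of $P$ can be any traceless triple.
\end{itemize}
A long root of $G_2$ lies in a system $A_2$.

Let $\ml$ be the simple ideal of $\mk$ containing $\alpha$. Suppose first that $\ml$ is a diagonal block $\spp(n)\subset\spp(N)=\mg$. Its short root $e_1-e_2$ lies in the system $A_2$ generated with $e_2-e_N$. If $(\mg,\mk)$ is not special, then for suitable $\mt_G$ the space $\ms$ contains a long root plane, say that of $2e_N$. Then $2e_1$ lies in the system $B_2$ spanned by $e_1,e_N$.

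Suppose next that $\ml$ is not a block and $(\mg,\mk)$ is not special. Let $\mk'\supset\mk$ be the sum of $\ml$ and its centralizer in $\mg$. By inspection of the list, $(\mg,\mk')$ is not special. So $(\mk'^\perp)_\C$ contains a long root vector which is a highest weight vector for $K$. Its weight is nonzero on $\mt\cap\ml$, since $\ml$ fixes no nonzero vector of $\mk'^\perp$. After applying the Weyl group of $\ml$, we find:
\begin{equation}\label{beta}
\text{for some $\mt_G$ there is a long root $\beta$ with $\mg_\beta\subset\ms$ and $\lb\beta,\alpha\rb>0$.}
\end{equation}
If $\alpha,\beta$ generate $A_2$ or $B_2$, the roots other than $\pm\alpha$ form the $\alpha$-strings through $\pm\beta$, so their planes lie in $\ms$. Otherwise $\mg=\mg_2$ and $\ml$ is a short root $\su(2)$. Then either $\mk=\so(4)$, or $\mk\subset\ml+\mt_G$ and the last item above applies.

Finally, let $(\mg,\mk)$ be special. Blocks have been treated. For $\so(9)\subset\mf_4$, a short root forms a system $A_2$ with two spin weights. In all other cases the short roots are weights of $\ms$.
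\end{proof}

Now choose $\mt$ to contain a Cartan subalgebra $\mt_H$ of $\mh$, so that $\mt=\mt_H\oplus(\mt\cap\mm)$. We say that a root of $K$ lies \emph{over} its restriction to $\mt_H$. A root which is alone over a root of $H$ has its plane in $\mh$, and so lies in $\mt_H$.

\begin{lemma}\label{res}
Suppose there is no obstruction.
\begin{enumerate}
\item[(a)] If $\alpha$ is flexible and $\mk_\alpha\subset\mm$, then $\alpha\in\mt_H$. Thus a flexible root outside $\mt_H$ lies over a root of $H$.
\item[(b)] If $\alpha$ is flexible and the $\gamma$-string through $\alpha$ is $\{\alpha,\alpha+\gamma\}$, then $\mk_\gamma$, $\mk_\alpha$, $\mk_{\alpha+\gamma}$ do not all lie in $\mm$.
\item[(c)] If the shortest roots of a simple ideal $\ml$ are flexible, then no root of $\ml$ lies over $0$. Hence if a root of $\ml$ has the same restriction as another root of $K$, their inner product is nonpositive and neither lies in $\mt_H$.
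\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise $x\in\mk_\alpha$ and some $y\in\mt\cap\mm$ form an obstruction.

(b) The group $SU(2)_\gamma$ preserves $\mk_\alpha\oplus\mk_{\alpha+\gamma}$, and one of its elements moves $\gamma\in\mt$ into $\mk_\gamma$. If all three planes lay in $\mm$, this element would move a flexible pair $x\in\mk_\alpha$, $y=\gamma$ to an obstruction.

(c) Let $\gamma$ lie over $0$. By (a) it is long, and $\ml$ has a $\gamma$-string $\{\alpha,\alpha+\gamma\}$ of short roots, lying over one nonzero weight. The sum of their complex root spaces meets $\mm_\C$. Conjugating $\mt$ by $SU(2)_\gamma$, which fixes $\mt_H$, we may assume $\mk_\alpha\subset\mm$. Then $\alpha\in\mt_H$, contradicting $\lb\alpha,\gamma\rb\ne0$. The second claim follows because two distinct roots with positive inner product differ by a root.
\end{proof}

\begin{lemma}\label{three}
Suppose a root vector of $H$ has nonzero components along three strongly orthogonal roots $\delta_1,\delta_2,\delta_3$ of $K$. There is an obstruction in each of the following cases.
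\begin{enumerate}
\item[(a)] $\delta_1,\delta_2$ are nonregular.
\item[(b)] $\delta_1,\delta_2$ are regular, and some $\mg_\beta\subset\ms$ has $\lb\beta,\delta_1\rb=\lb\beta,\delta_2\rb>0$, with neither $\delta_1-2\beta$ nor $\delta_2-2\beta$ a root.
\item[(c)] $\delta_1,\delta_2$ are regular and lie in different simple ideals. If $G=Sp(N)$ and their lengths differ, we also assume that the ideal of the shorter one is $\su(2)$.
\item[(d)] $G\ne Sp(N)$, and a simple ideal $\ml$ with only regular roots contains $\delta_1,\delta_3$ but not $\delta_2$.
\item[(e)] $(\mg,\mk)$ is not special, and the $\delta_j$ lie in a system $D_4$ of long roots of a simple ideal.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E_j$ be the three components. For real $c_j,d_j$ with $\sum c_j=\sum d_j=0$, the vectors
$$x=\re\sum c_jE_j/|E_j|^2,\qquad y=\sum d_j\delta_j$$
lie in $\mm$, and $[x,y]\in\mm$ when $\sum c_j\lb\delta_j,y\rb=0$. Unless stated otherwise, we take $y=\delta_1-\delta_2$ and $c_j=|\delta_j|^{-2}$ for $j=1,2$. Then $0\ne[x,y]\in\mm$, and $E_3$ commutes with $y$. Lemma~\ref{stab} now gives (a) and (b).

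If $G\neq Sp(N)$, the long roots of $G$ form an irreducible system spanning $\mt_G$, and such a system is not contained in two hyperplanes. So for any two orthogonal roots there is a long root $\beta$ orthogonal to neither. After reflections, both inner products equal $|\beta|^2/2$. In case (c), apply this to $\delta_1,\delta_2$. Then $\beta|_\mt$ is not a weight of $\mk$, so $\mg_\beta\subset\ms$ and (b) applies.

In case (d), let $\mk'$ be the sum of $\ml$ and its centralizer; it contains $\mk$ and $\mt_G$. The centralizer has a root $\gamma$ with $\gamma|_\mt=\delta_2$ whose plane projects onto $\mk_{\delta_2}$. Choose $\beta$ as above for $\delta_1,\gamma$, so that $\mg_\beta\perp\mk'$. Replace the $\mk_{\delta_2}$-component of $x$ by its preimage in $\mg_\gamma$, and replace $y$ by $\delta_1-\gamma$. The new pair is flexible for $\mk'$ by Lemma~\ref{stab}, so its projection $x,y$ is flexible for $\mk$.

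Now consider (c) for $G=Sp(N)$. The roots $\delta_1,\delta_2$ involve disjoint sets of coordinates, on which the $\su(2)$ of $\delta_3$ acts trivially.
\begin{itemize}
\item If $\delta_1=e_1-e_2$ and $\delta_2=e_3-e_4$, use (b) with $\beta=e_1+e_3$.
\item If $\delta_1=2e_1$ and $\delta_2=2e_2$, take $c=(1,-1,0)$ and $d=(1,1,-2)$. We have $|E_1|=|E_2|$, since $\delta_1,\delta_2$ agree on the coroot of $H$. Lemma~\ref{sp2} shows that $x,y$ is flexible.
\item If $\delta_1=2e_1$ and $\delta_2=e_2-e_3$, take $c=(1,-1,0)$ and $d=(\frac12,1,-\frac32)$. Then $\beta=e_1-e_2$ is orthogonal to $y$, and the planes of $\beta$ and of $\delta_1-2\beta=2e_2$ lie in $\ms$. Apply Lemma~\ref{stab}(c) to $\beta,\delta_1$ and to $-\beta,\delta_2$.
\end{itemize}

In case (e), we may assume by (a) that the long roots of the ideal are regular. Choose $\beta$ as in~\eqref{beta} for $\alpha=\delta_1$. Its coroot takes only the values $0,\pm1$ on $D_4$, so it defines a minuscule coweight. Each of the three Weyl orbits of these contains an element taking the value $1$ on two of the $\delta_j$. So (b) applies.
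\end{proof}

\section{The general case}

For a simple ideal $\ml$ of $\mk$, let $\mh_\ml$ denote the projection of $\mh$ to $\ml$. Its orthogonal complement in $\ml$ is $\mm\cap\ml$.

\begin{prop}\label{general}
If $(\mg,\mk)$ is neither special nor $(\mg_2,\so(4))$, and there is no obstruction, then $(\mk,\mh)$ is almost symmetric.
\end{prop}

\begin{proof}
All roots are flexible, so $\mt$ is the centralizer of $\mt_H$ in $\mk$ by Lemma~\ref{res}. Let $\delta_1,\dots,\delta_r$ be the roots over a weight $\mu$. If $r\ge2$, the same lemma shows that $\mu$ is a root of $H$, and that its root vector has a nonzero component along every $\delta_j$. If $r\ge3$, the $\delta_j$ are strongly orthogonal. Indeed, a root $\delta_1+\delta_2$ would lie over $2\mu$, which is not a root of $H$, and so would equal $2\mu$. This would give $\lb\delta_1+\delta_2,\delta_3\rb>0$.

\emph{Step 1. If $(\mm\cap\ml)_\C$ contains a long root vector of $\ml$, then $\mh_\ml\subset\mh$ and $(\ml,\mh_\ml)$ is symmetric.}

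We may take this vector to be a $\mt_H$-eigenvector, and hence a root vector $E_\alpha$ for $\mt$. Then $\alpha\in\mt_H$, so the coroot of $\alpha$ grades $\mk_\C$, $\mh_\C$ and $\mm_\C$. The degrees run from $-2$ to $2$, and $\mk^{(\pm2)}=\C E_{\pm\alpha}$. We claim that
\begin{equation}\label{half}
2\dim\mh^{(1)}\ge\dim\mk^{(1)}.
\end{equation}
For a weight $\mu$ of degree $1$, the same number $r$ of roots lie over $\mu$ and over $\alpha-\mu$. It suffices to show that the multiplicities of $\mu$ and $\alpha-\mu$ in $\mh_\C$ add up to at least $r$. For $r=1$ this is Lemma~\ref{res}(b), and for $r=2$ both are roots of $H$.

The case $r\ge3$ cannot occur. If $\alpha$ were in the span of the $\delta_j$, then $\alpha=2\mu$, and $\alpha-\delta_1$ would be a root over $\mu$ not strongly orthogonal to $\delta_1$. So $-\alpha,\delta_1,\delta_2,\delta_3$ are independent. Their Dynkin diagram has a branch point, so it is $D_4$, and Lemma~\ref{three}(e) gives an obstruction. This proves~\eqref{half}.

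It follows that the inclusion $[E_\alpha,\mh^{(-1)}]\subset\mm^{(1)}$ is an equality, so $[E_{-\alpha},\mm^{(1)}]\subset\mh_\C$. Moreover $\mm^{(0)}\perp\alpha$ commutes with $E_{\pm\alpha}$, and $[E_\alpha,E_{-\alpha}]\in\mh_\C$. Therefore
$$\mn=\{x\in\mm\cap\ml:[x,\mm]\subset\mh\}$$
contains $\mk_\alpha$. The space $\mn$ is $H$-invariant. If $z\in\mm$ is orthogonal to $\mn$, then $[\mn,z]$ is both contained in and orthogonal to $\mh$, so it vanishes. Thus $\mn+[\mn,\mn]$ is an ideal of $\mk$, and so equals $\ml$. This proves Step 1.

By Theorem~\ref{BK}, for every other simple ideal either $\mh_\ml=\ml$ or $(\ml,\mh_\ml)$ is special.

\emph{Step 2. Special pairs of equal rank, and $(\so(9),\spin(7))$.}

In these cases the roots whose planes lie in $\mm\cap\ml$ span $\mt\cap\ml$; for the last pair they include the short roots. So $\mt\cap\ml\subset\mh$ by Lemma~\ref{res}(a). This excludes $(\so(9),\spin(7))$. In the other cases it gives $\mh_\ml\subset\mh$, because $\mh\cap\ml$ is an ideal of $\mh_\ml$. For $(\mf_4,\so(8))$, and for $\spp(n)$ with at least three blocks, $\mm$ contains the planes of a system $A_2$ of short roots, contrary to Lemma~\ref{res}(b). The remaining pairs are almost symmetric.

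\emph{Step 3. The other simple ideals.}

For each of these $\mh_\ml$ is simple, so exactly one simple ideal $\mh_0$ of $\mh$ projects nontrivially to $\ml$, and the center of $\mh$ projects to zero. Fix $\mh_0$ and a shortest root $\mu$ of it. The number of roots of $\ml$ over $\mu$ is one if $\mh_\ml=\ml$, three for $(\so(8),\mg_2)$, and two for
\begin{equation}\label{two}
(\so(2n),\so(2n-1)),\quad(\su(2n),\spp(n)),\quad(\me_6,\mf_4),\quad(\so(7),\mg_2).
\end{equation}
We claim that at most two roots of $K$ lie over $\mu$. Then $\mh_0$ belongs to a summand $(\mh_0,\mh_0)$, $(\mh_0\oplus\mh_0,\Delta\mh_0)$ or~\eqref{two}. What is left of $\mk$ is abelian, and the proof is complete.

Lemma~\ref{three}(e) excludes $(\so(8),\mg_2)$. If three roots lie over $\mu$, then by Lemma~\ref{three}(a) two of them are regular.

Suppose these two lie in different ideals. Then Lemma~\ref{three}(c) gives an obstruction. To check its extra assumption, let $G=Sp(N)$ and let one of the two be a long root of $G$. It is twice a weight, so it is a long root of an ideal $\spp(n)\cong\mh_0$. As $\mu$ is shortest, $n=1$, and both ideals are $\su(2)$.

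Suppose they lie in the same ideal $\ml$. Then $\ml$ appears in~\eqref{two}, and each of its roots is conjugate to one of the two, hence regular. If $G\ne Sp(N)$, Lemma~\ref{three}(d) applies. If $G=Sp(N)$, then $\ml$ must be an $\su(2n)$ with roots $e_i-e_j$. The two roots are then $e_1-e_2$ and $e_3-e_4$, say, and Lemma~\ref{three}(b) applies with $\beta=e_1+e_3$.
\end{proof}

\section{The special cases}

In this section we assume that there is no obstruction, and finish the proof that the list in Theorem~\ref{main} is complete.

\begin{prop}\label{short}
Let $\ml$ be an ideal of $\mk$ isomorphic to $\spp(n)$ with $n\ge2$, $\so(9)$, $\mf_4$ or $\mg_2$, whose short roots are flexible. Then $\mh_\ml$ has full rank in $\ml$, and $(\ml,\mh_\ml)$ is almost symmetric.
\end{prop}

\begin{proof}
Enlarging $H$, we may assume that $\mh$ is the sum of $\mh_\ml$ and the ideal complementary to $\ml$. We use Lemma~\ref{res} freely, and write $\epsilon_i$ for the restriction of $e_i$. Suppose first that $\mt\cap\mm\ne0$.

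For $\mg_2$, two independent short roots lie outside $\mt_H$. Up to sign they lie over the same root, since $\mh_\ml$ has rank at most one. But their sum and difference are both roots, a contradiction.

For $\spp(n)$, the $\pm\epsilon_i$ are distinct. Two roots which are both twice a weight are proportional or orthogonal, so the $2\epsilon_i$ cannot all be roots of $H$. Say $\mk_{2e_1}\subset\mm$. For each $j>1$, one of the planes $\mk_{e_1\pm e_j}$ lies in $\mm$; otherwise the bracket of two root vectors of $H$ would have a nonzero component along $2e_1$. After sign changes, $\mk_{e_1+e_j}\subset\mm$ for all $j>1$. So $\mt\cap\mm$ is spanned by $y=e_1-e_2-\dots-e_n$, and $n\ge3$ because $y$ is not a root. Now $e_2-e_3\in\mt_H$, and its plane lies in $\mh$ by Lemma~\ref{res}(b),(c). Also $H$ has a root vector with a nonzero component along $e_2+e_3$. Taking the bracket shows that $2\epsilon_2$ is a root of $H$. Since $2e_2\notin\mt_H$, some $2e_2+cy$ with $c\ne0$ must be a root, which is false.

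For $\so(9)$ and $\mf_4$, choose a short root $\sigma\notin\mt_H$ and another root $\delta$ with the same restriction. Then $y=\sigma-\delta$ lies in $\mt\cap\mm$ and is not a root. Every short root not orthogonal to $y$ lies over a root of $H$. The angle between $\sigma$ and $\delta$ is not $3\pi/4$, since the short root $\sigma+\delta$ would lie over twice a root. So $\delta$ is long and orthogonal to $\sigma$, or short and at angle $2\pi/3$. In both cases we may take $y=e_1-e_2-e_3$. Thus $\epsilon_2$, $\epsilon_3$ and $\epsilon_1=\epsilon_2+\epsilon_3$ are roots of $H$.

For $\so(9)$ this excludes the proper irreducible subgroups $SO(3)$ and $SO(3)\times SO(3)$. The weights of $\R^9$ are distinct, so some sum of coordinate planes $P_i$ is $H$-invariant. For these $i$ we have $\mk_{e_i}\subset\mm$, so $i=4$. For a unit vector $u\in P_4$, the space $P_1\wedge u\subset\mm$ is a short root plane for another Cartan subalgebra containing $y$, and $y$ rotates it. This is an obstruction.

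For $\mf_4$, none of the roots $\frac12(\pm1,\pm1,\pm1,\pm1)$ is orthogonal to $y$. So $\epsilon=\epsilon_4/2$ and the $\epsilon_i\pm\epsilon$, $i\le3$, are roots of $H$. Thus three pairwise independent roots are interior points of $\epsilon$-strings. A root system of rank at most three has at most two such roots.

Hence $\mh_\ml$ has full rank, and each root plane lies in $\mh$ or in $\mm$. For $\mg_2$, Lemma~\ref{res}(b) with $\gamma$ long excludes the torus and both subalgebras $\uu(2)$. This leaves $\so(4)$, $\su(3)$ and $\mg_2$. In the other cases, if the pair is not symmetric, then $\mm$ contains the planes of three roots with sum zero. By Lemma~\ref{res}(b) they are all long, so they are conjugate to $e_1-e_2$, $e_2-e_3$, $e_3-e_1$ in $\so(9)$ or $\mf_4$. Two of the planes $\mk_{e_1},\mk_{e_2},\mk_{e_3}$ lie both in $\mh$ or both in $\mm$. The first contradicts $[\mh,\mh]\subset\mh$, and the second contradicts Lemma~\ref{res}(b).
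\end{proof}

\begin{prop}\label{sphere}
If $K=SO(n)$ and $G=SO(n+1)$ with $n\ge5$, then $(\mk,\mh)$ is symmetric, or the triple is \textup{(1)} or \textup{(2)} of Theorem~\ref{main}.
\end{prop}

\begin{proof}
Let $\nu_p$ be the normal space in $S^{n-1}$ to the orbit $Hp$. For $q\perp p$, we have $p\wedge q\in\mm$ exactly when $q\in\nu_p$. We claim that for orthonormal $q,u\in\nu_p$ there exists
\begin{equation}\label{xi}
\xi=p\wedge w+q\wedge w'\in\mh\quad\text{with }w,w'\perp p,q\text{ and }\lb w',u\rb\ne0.
\end{equation}
Here $\xi p=w$ and $\xi q=w'$. Put $y=p\wedge q$. If the claim fails, then $q\wedge u$ is orthogonal to $\mh\cap\mz(y)^\perp$, so some $x\in q\wedge u+\mz(y)$ lies in $\mm$. Then $[x,y]=\pm p\wedge u\in\mm$, and Lemma~\ref{stab}(a) with $v=u\in\R^n=\ms$ gives an obstruction.

Assume that $H$ is not transitive on $S^{n-1}$. There are three cases.

\emph{$H$ preserves a splitting $V_1\oplus V_2$.} If $\dim V_2\ge2$, take $p\in V_1$ and $q,u\in V_2$. Then $w\in V_1$ and $w'\in V_2$, and by linearity every $w'\in V_2\cap q^\perp$ occurs in an element $p\wedge w+q\wedge w'$ of $\mh$. So $\mh$ projects onto $\so(V_2)$, and likewise onto $\so(V_1)$. If $\mh=\so(V_1)\oplus\so(V_2)$, the pair is symmetric.

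Otherwise the ideals $\mh_i=\mh\cap\so(V_i)$ are proper and have isomorphic quotients. If $\mh_1=0$, then $\mh$ is the graph of a nonzero map $\so(V_2)\to\so(V_1)$. Its image lies in $p\wedge V_1$ for every $p$, so $\dim V_1=2$. If $\mh_1\ne0$, then $\dim V_1=4$ and $\mh_1=\su(2)$. The same holds for $V_2$. As $n\ge5$, we obtain (2).

\emph{$H$ is irreducible and has cohomogeneity one on $S^{n-1}$.} An irreducible representation of cohomogeneity two is contained in the isotropy representation $V$ of an irreducible symmetric space of rank two~\cite{Da},\cite{EH}. We may enlarge $H$ to that isotropy group. Let $\theta$ be the highest restricted root, and $\alpha$ a simple root with $\lb\theta,\alpha\rb>0$. Let $p,q$ span the flat, with $\alpha(p)=0$, and let $u\in V_\alpha$. Then $\xi$ in~\eqref{xi} has a nonzero $\alpha$-component. As $2\theta-\alpha$ is not a root, it follows that $\lb\xi V_\theta,V_{\theta-\alpha}\rb\ne0$. But $\xi$ maps $\{p,q\}^\perp$ into the flat, a contradiction.

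\emph{$H$ is irreducible and has cohomogeneity at least two on $S^{n-1}$.} Let $p$ be a principal point, so that its isotropy algebra annihilates $\nu_p$. Then $w\ne0$ is tangent to $Hp$ and $w'$ is not. So the image $U$ of $\xi$ is the four-dimensional span of $p,q,w,w'$, and $U\cap\mh p=\R w$. Choose $\mt_H\ni\xi$. It preserves $U$, so $\mt_H=\R\xi\oplus\mt'$ with $\mt'p=0$. Then $\mt'$ annihilates $q$, and hence all of $U$. In terms of the trace form, the weights on $U$ are therefore $\pm a\xi,\pm b\xi$ with $a\ge b>0$, and all other weights are orthogonal to $\xi$. In particular, $a\xi$ is an extreme weight of an irreducible summand $W$ of $\C^n$.

If the Weyl group preserves $\R\xi$, then all weights lie in this line. So $H$ is $SO(3)$ acting on $\R^5$, which belongs to the previous case. Otherwise the reflection in some root $\alpha$ maps $\xi$ into $\xi^\perp$. The $\alpha$-strings through $a\xi$ and $b\xi$ can have no interior points, so $a=b$. The extreme weight then occurs twice in $\C^n$, so $W$ is quaternionic and has no zero weight. Its weights are the conjugates of $a\xi$, since any other weight would be orthogonal to all of them, and these form orthogonal pairs. Thus $H$ is an irreducible subgroup of full rank in $Sp(W)$, and so equals $Sp(W)$. This group is transitive, a contradiction.
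\end{proof}

\begin{prop}\label{blocks}
If $K=\prod Sp(n_i)$ and $G=Sp(\sum n_i)$, then $(\mk,\mh)$ is symmetric, or the triple is \textup{(3)} or \textup{(4)} of Theorem~\ref{main}.
\end{prop}

\begin{proof}
Let $\ml=\spp(n)$ be a block with $n\ge2$ and $\mh_\ml\ne\ml$. By Proposition~\ref{short}, $\mh_\ml$ is $\uu(n)$ or $\spp(p)\oplus\spp(n-p)$. We claim that $\mh_\ml\subset\mh$. The short roots with planes in $\mm\cap\ml$ lie in $\mt_H$. They span $\mt\cap\ml$, which proves the claim, except for $\uu(2)=\so(3)\oplus\so(2)\subset\so(5)$, where they give $\so(2)\subset\mh$. If there $\so(3)\not\subset\mh$, then some $y\in\mm$ has $\ml$-component $e_1\wedge e_2$. It rotates the short root plane spanned by $e_1\wedge e_4$ and $e_2\wedge e_4$, which is an obstruction.

A simple ideal of $\mh$ projects onto at most two blocks, by Lemma~\ref{three}(c). So $(\mk,\mh)$ is the sum of a symmetric pair and a pair $(\spp(1)^b,\mathfrak a)$ with $\mathfrak a$ abelian. The root planes of $\spp(1)^b$ lie in $\mm$. If some $y\in\mt\cap\mm\cap\spp(1)^b$ had two nonzero entries, Lemma~\ref{sp2} would give an obstruction. So this space is zero or a coordinate axis. In the first case $(\mk,\mh)$ is symmetric. In the second, $K=Sp(1)\times K'$ and $H$ is a symmetric subgroup of $K'$.

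If $K'$ is one block we have (3), and if $H=K'$ has two blocks we have (4). To exclude the other cases, note that $X=iP$ and $Y=jQ$ commute when $P,Q$ are anticommuting real symmetric matrices. The quadratic forms
$$P=z_1^2-z_2^2-\tfrac12z_3^2,\qquad Q=2z_1z_2-\tfrac{4\sqrt3}9z_4^2$$
anticommute and have nonzero trace. Both vanish on the last three vectors of the orthogonal basis
$$r_0=(2,-2\sqrt3,-\sqrt2,0),\quad r_1=(1,0,\sqrt2,0),\quad r_{2,3}=(2,\sqrt3,-\sqrt2,\pm3).$$
If $K'$ has at least three blocks, place $r_0$ in the block of $Sp(1)$ and the other $r_i$ in three further blocks. Then $X^\mk$ and $Y^\mk$ are nonzero multiples of $i,j\in\spp(1)\subset\mm$, an obstruction.

Let $K'$ have two blocks, and suppose the second contains some $0\ne y_0\in\mm$. Delete the coordinate $z_4$ and the vector $r_3$. In the resulting orthonormal basis, $P$ and $Q$ have diagonals $(a,0,0)$ and $(c,0,-c)$ with $ac\ne0$. Place $r_1$ in the first block. After scaling $y_0$, take for $r_2$ an eigenvector of $y_0$ with eigenvalue $-cj$, and add to $Y$ the restriction of $y_0$ to $r_2^\perp$. Then $X^\mk=ai$ and $Y^\mk=cj+y_0$ form an obstruction.

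Finally, if $H$ is diagonal in the two blocks, take
$$P=\begin{pmatrix}1&1&1\\1&0&-1\\1&-1&0\end{pmatrix},\qquad
Q=\begin{pmatrix}2&-1&-1\\-1&-1&-1\\-1&-1&-1\end{pmatrix}.$$
After conjugation by $\diag(1,1,i)$, the diagonals of $X$ and $Y$ are $(i,0,0)$ and $(2j,-j,j)$. This is again an obstruction.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{main}]
By Theorem~\ref{crit} there is no obstruction. Propositions~\ref{flex}, \ref{general} and \ref{short}--\ref{blocks} leave four pairs $K\subset G$.

$Spin(7)\subset SO(9)$. Pass to $Spin(7)\subset SO(8)$ and apply triality. Proposition~\ref{sphere} shows that $H$ is symmetric or equals $G_2$.

$Spin(8)\subset F_4$. There are three intermediate groups $Spin(9)$, so Proposition~\ref{sphere} applies to all three $8$-dimensional representations. If $H$ is not symmetric, then in one of them it is $SU(4)$, $Sp(2)U(1)$, $Sp(2)$ or $Sp(1)^3$. In another it is then $SO(6)$, $SO(5)\times SO(2)$, $SO(5)$ or $SO(4)\times SO(3)$, which the proposition excludes.

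$SU(3)\subset G_2$. Here $H$ is symmetric, or $SU(2)$, or diagonal. In the last case $x=e_1\wedge e_3$ and $y=e_1\wedge e_2$ form an obstruction, by Lemma~\ref{stab}(a) with $v=e_3\in\C^3=\ms$.

$SO(4)\subset G_2$. Let $\alpha$ and $\delta$ be the long and short roots of $K$. The root $\alpha$ is flexible, because it lies in a system $A_2$ as in Proposition~\ref{flex}. If the pair is not symmetric, Lemma~\ref{res}(a) leaves only (6) and $\mh=\R\alpha$. In the latter case $\mm$ contains the short root $\su(2)$ and a Cartan subalgebra of $\mk$. For that Cartan subalgebra, choose a long root $\beta$ with $\lb\beta,\delta\rb>0$. By Lemma~\ref{stab}, nonzero vectors $x\in\mk_\delta$ and $y\in\ker\beta$ form an obstruction.
\end{proof}

\section{The examples}

We begin with Theorem~\ref{range}. For $P\in\spp(n)$, let $s_1\ge\dots\ge s_n$ be the singular values, and put
$$|P|^2=\sum s_l^2,\qquad\|P\|=\sum s_l,\qquad d(P)=s_1-s_2-\dots-s_n.$$
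The standard perturbation inequality for singular values gives $|d(P)-d(P')|\le\|P-P'\|$. We also have
\begin{equation}\label{d}
2|P|^2-\|P\|^2\le\max\{d(P),0\}^2,
\end{equation}
with equality if $P$ has rank at most two. This follows from $|P|^2\le s_1^2+(\|P\|-s_1)^2$ if $d(P)\ge0$, and from $|P|^2\le s_1\|P\|$ otherwise. For $v,w\in\bH^n$,
\begin{equation}\label{vw}
|v^*w-w^*v|=d(vw^*-wv^*),
\end{equation}
as one checks after reducing to $v=ae_1$ and $w=ibe_1+ce_2$ with $a,b,c$ real.

\begin{lemma}\label{polygon}
If $A,A'\in\spp(p+q)$ are orthogonal to $\spp(p)\oplus\spp(q)$, then $d([A,A'])\le0$.
\end{lemma}

\begin{proof}
Any $P\in\spp(n)$ is a sum $\sum s_lu_liu_l^*$ with orthonormal $u_l$. The absolute values of the diagonal entries of $u_liu_l^*$ add up to $1$. So in every orthonormal basis,
$$d(P)\le\sum|P_{ll}|\le\|P\|.$$
Now $AA'=\diag(N_1,N_2)$, where $N_1=-ab^*$ and $N_2^*=-b^*a$ for some matrices $a,b$. These have the same nonzero eigenvalues. The commutator has blocks $P_j=N_j-N_j^*$. In orthonormal bases making the $N_j$ triangular, the sums $\sum|(P_j)_{ll}|$ are therefore equal. If the largest singular value belongs to $P_1$, say, then $d([A,A'])=d(P_1)-\|P_2\|\le0$.
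\end{proof}

\begin{proof}[Proof of Theorem~\ref{range}]
We may assume $t>0$. Here $\mm=\spp(1)$, so $M^\mh=0$. Completing the square in~\eqref{curv} gives
\begin{equation}\label{k4}
k(t)=|S^\mh|^2+\frac14|B^\ms|^2-(\lambda-1)^3|S^\mm|^2+\frac{\tau^3}4\left|M+\frac{1-3t}{\tau^3}S^\mm\right|^2.
\end{equation}
Write $X^\ms=\left(\begin{smallmatrix}0&-v^*\\v&A\end{smallmatrix}\right)$, $Y^\ms=\left(\begin{smallmatrix}0&-w^*\\w&A'\end{smallmatrix}\right)$ and $R=vw^*-wv^*$. The lower right block of $B$ is $[A,A']-R$. So $S^\mh=[A,A']-R^\mh$ and $|R^\ms|\le|B^\ms|$. Lemma~\ref{polygon} gives $d(R^\mh)\le\|S^\mh\|\le\sqrt n\,|S^\mh|$. Using~\eqref{d}, \eqref{vw} and $\|R^\mh\|\le\|R\|$, we get
$$|S^\mm|^2=2|R|^2-\|R\|^2\le2|R^\mh|^2-\|R^\mh\|^2+2|R^\ms|^2\le n|S^\mh|^2+2|B^\ms|^2.$$
With~\eqref{k4}, this proves the first claim.

If $|p-q|\le1$, number the coordinates $0,1,\dots,n$ so that $1,\dots,n$ alternate between the two blocks of $H$. With matrix units $E_{lm}$ and $a\in\R$, put $Z=\sum_{l=1}^n\sqrt{n+1-l}\,E_{l,l-1}$ and
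$$X=ajE_{00}+Z-Z^*,\qquad Y=akE_{00}+i(Z+Z^*).$$
Then $B^\ms=0$, $M=2a^2iE_{00}$ and $S=2i\diag(-n,1,\dots,1)$, so $|S^\mm|^2=n|S^\mh|^2$. If $t\le1/3$, we can choose $a$ to annihilate the last term of~\eqref{k4}. Then $k(t)=(1-n(\lambda-1)^3)|S^\mh|^2$. If $t>1/3$, take $a=0$. Then $k(t)=(1+n(1-\frac34\lambda))|S^\mh|^2$, which is negative for $n\ge8$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{main}]
Proposition~\ref{almost} covers the almost symmetric pairs, and Theorem~\ref{range} covers (4). The triple (6) satisfies $|X^\mm\wedge Y^\mm|\le C|[X,Y]|$ by~\cite[Section 4]{ST}. For the others we compare limits of brackets, as is done there. Suppose there is a sequence~\eqref{seq}. After passing to a subsequence, $M\to M_\infty$ and $S^\mk\to-M_\infty$, where $0\ne M_\infty\in\mm$.

(1) Each $S$ is a decomposable bivector, so $M_\infty=v\wedge w$ with $w\perp v$. Then $w\perp\mh v$, contradicting transitivity.

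(2) Again $M_\infty$ is decomposable. Since $H$ has the same orbits as $SO(4)\times SO(4)$, the matrix $M_\infty$ is block off-diagonal, and its block is a rank one map $\bH\to\bH$. Identify the real endomorphisms of $\bH$ with $\bH\otimes\bH$ by left and right multiplication. The identity $4\re z=z-izi-jzj-kzk$ shows that a rank one map has tensor rank $4$. On the other hand, the elements of $\mm$ have the form $\left(\begin{smallmatrix}R_a&-A^T\\A&-R_a\end{smallmatrix}\right)$, where $R_a$ is right multiplication by an imaginary quaternion. So the off-diagonal block of $M$ has the form
$$(R_{a'}A+AR_{a'})-(R_aA'+A'R_a)\in\bH\otimes\operatorname{span}\{1,a,a'\}.$$
This has tensor rank at most $3$, and so does its limit, a contradiction.

(3) The $\spp(n)$-component of $M$ lies in $\mh$, so $M_\infty\in\spp(1)$. Thus the $\spp(n)$-component of $S$ tends to zero. By~\eqref{vw} so does its $\spp(1)$-component, a contradiction.

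(5) Write $\mg_2=\su(3)\oplus\C^3$, $X=x+v$ and $Y=y+w$. Then $S^\mk$ is a fixed nonzero multiple of the traceless part of $R=vw^*-wv^*$, and
\begin{equation}\label{g2}
B^\ms=xw-yv+c\,\overline{v\times w},\qquad c\ne0.
\end{equation}
The space $\mm$ is spanned by $J=\diag(i,i,-2i)$ and the matrices $u_a=ae_3^*-e_3a^*$ with $a\in\C^2$. We have $[J,u_a]=u_{3ia}$, and $[u_a,u_b]^\mh=0$ only if $a,b$ are dependent over $\R$. In particular $|x\wedge y|$ is bounded by a multiple of $|M|$.

The action of $SL(2,\R)$ on $(X,Y)$ preserves $M$, $S$ and $B$. Using it, we make $x,y$ orthogonal and of equal length. By a further rotation we arrange $\re v^*w=0$ and $|v|\ge|w|$. We may then assume that $x$, $y$, $v/|v|$ and $w/|w|$ converge. Since $M_\infty\in\mm$, the limits of $x,y$ span a plane $\operatorname{span}\{J,u_a\}$, and $M_\infty$ is a multiple of $u_{ia}$. Its image is $\Pi=\C a+\C e_3$. Every nonzero element of $\operatorname{span}\{J,u_a\}$ preserves $\Pi$ and is invertible there.

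The Hermitian matrices $iR$ and $iM_\infty$ have middle eigenvalue zero, so $R$ itself converges to a nonzero multiple of $M_\infty$. Hence $|v||w|$ has a positive limit, and the limits of $v/|v|$ and $w/|w|$ form a complex basis of $\Pi$. Now $w$ is bounded, so $yv$ is bounded by~\eqref{g2}, and so $v$ is bounded by invertibility. In the limit, $xw-yv\in\Pi$, while $\overline{v\times w}$ is nonzero and orthogonal to $\Pi$. This contradicts $B^\ms\to0$.
\end{proof}

\end{document}
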